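\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Jc{\mathcal{J}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\bmo{\mathrm{bmo}}
\def\Id{\mathrm{Id}}

\title{A non-degeneracy theorem for martingale integrands and the generic existence of Radner equilibria with long-lived assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
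We consider a Brownian economy in which agents with exponential utilities trade long-lived stocks, so that the span of the market is itself an unknown. The numbers of agents, stocks and Brownian motions are arbitrary. Dividends and endowments are sums of a Wiener integral and of an arbitrary bounded functional of the path. We prove that a Radner equilibrium, with a volatility matrix of maximal rank, exists for almost every member of an explicit family of small Gaussian perturbations of the dividends. For these preferences, this is a continuous time counterpart of the theorem of Duffie and Shafer. The rank is controlled without any regularity of the pricing functional, by using that the drift has negligible energy on short intervals.
\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and let $S=S_0+\int_0^\cdot\mu_s\,ds+\int_0^\cdot\zeta_s\,dW_s$ be an $\R^m$-valued It\^o process. The drift does not contribute to brackets, so that
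\begin{equation}\label{eq:bracket}
\int_0^t\zeta_s\,ds~=~[S,W]_t,\qquad t\ge 0.
\end{equation}
The volatility can therefore be read from the increments of $S$ over short intervals, and errors of small energy can be ignored. This mechanism is behind the $C^{0,1}$-It\^o formula of Gozzi and Russo \cite{GR} and its path-dependent version, due to Bouchard, Loeper and Tan \cite{BLT}. In \cite{BLT}, the value of a functional at the end of a short interval is compared with the value obtained by freezing the path inside this interval. When the difference has vanishing energy, the martingale part is identified, and no second order derivative is needed.

\vspace{0.5em}

Here we also neglect small errors on short intervals, but for another purpose, which is to prove that the volatility of an \emph{endogenous} price has maximal rank. The question is central to the theory of Radner equilibria \cite{Radner}. If $S$ is the price of $m$ stocks with given terminal dividends, the risks that can be traded at time $t$ are those in the row space of $\zeta_t$. This space is part of the unknown, and demands are discontinuous where its dimension drops. Hart \cite{Hart} showed that such drops of rank can destroy existence in finite economies, and Duffie and Shafer \cite{DS} proved that existence nevertheless holds for generic data. Their proof rests on finite dimensional transversality, and no analogue seems to be known for incomplete markets in continuous time. We refer to \cite{KXZ,XZ} for the place of this existence problem in financial economics.

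\vspace{0.5em}

The available results are of three kinds. When there are enough stocks, one can start from an Arrow--Debreu equilibrium and show that the market is complete, see \cite{AR,HMT,Kramkov} and the density theorem of \cite{KP}. This is no longer possible when $m<d$. A second group of papers treats incomplete markets in which the span is prescribed, as in \cite{KXZ,XZ}, or can be computed in closed form, as in \cite{CLM}. Finally, Escauriaza, Schwarz and Xing \cite{ESX} obtain an incomplete equilibrium with endogenous volatility for exponential agents. This is the work closest to ours. It deals with one stock and regular Markovian data, and proves that $\zeta\neq0$ by unique continuation and backward uniqueness for parabolic equations.

For exponential agents, the problem is a system of quadratic backward SDEs whose generator is discontinuous in $\zeta$. In discrete time it is solved by backward induction \cite{CHKP}. In continuous time, the existence theorems for non-Markovian systems, such as \cite{JZ,FHT,HSZ,Wang}, concern continuous generators and do not apply.

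\vspace{0.5em}

Our main result, Theorem \ref{thm:Radner}, gives generic existence for any numbers of exponential agents, stocks and Brownian motions. It requires no Markov structure, smoothness or smallness. We construct a random continuous function $u$, which does not depend on the economy, such that an equilibrium exists for almost every realization of $u$ once $\eps\int_0^Tu_t\,dW^k_t$ is added to the $k$-th dividend, $k\le m\wedge d$. The perturbation is as small as desired and brings no new source of noise. For $2\le m<d$, the result appears to be new even for smooth Markovian data.

\vspace{0.5em}

The proof goes as follows. Consider a short interval $J$, and subtract the Wiener integrals from the prices. The equation after $J$ does not involve the values of $u$ inside $J$, so these can be frozen in the price at the end of $J$. As in \eqref{eq:bracket}, this price determines the volatility on $J$, up to an error of order $|J|^{1/2}$ caused by the drift. The function $u$ fluctuates much more than this on $J$, and the volatility is unable to compensate for it. Since solutions are neither known to be unique nor to depend continuously on the data, the freezing has to be carried out within a suitable set of solutions. We construct this set by a minimality argument and conclude with Baire's theorem.

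Some other ingredients are borrowed. The backward SDE is that of \cite{KXZ,ESX}, written for several stocks, and the a priori bounds follow the positive spanning argument of \cite{XZ}. We also use random subsequences as in \cite{KS} and the abstract Mittag-Leffler argument \cite[II.3.5]{Bourbaki}. That an irregular path can regularize an equation is familiar for ODEs, see \cite{CG,GG}, although the estimates of these papers are not used here.

\vspace{0.5em}

Section \ref{sec:general} contains the non-degeneracy theorem, in an abstract form. Radner equilibria are studied in Section \ref{sec:finance}.

\section{Non-degenerate limits of stable families of It\^o processes}\label{sec:general}

Fix $T>0$, and let $(\Omega^\circ,\P^\circ)$ be the Wiener space of a $d$-dimensional Brownian motion $W$ on $[0,T]$, with its completed filtration. We write u.c.p.\ for convergence in probability, uniformly in time.

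\subsection{Preliminaries}

\subsubsection{The perturbation}

Set $\pi_n:=\{iT2^{-n}:0\le i\le 2^n\}$ and $\T:=\cup_{n\ge0}\pi_n$. Let $\Jc_n$ be the set of the $2^n$ closed intervals determined by $\pi_n$. For $J\in\Jc_n$, let $\varphi_J$ be the symmetric tent function of height $1$ with support $J$. We endow
$$
\Theta~:=~\prod_{n\ge1}\ \prod_{J\in\Jc_n}\{1,\dots,n\}
$$
with the product $\nu$ of the uniform laws, and define
\begin{equation}\label{eq:u}
u_t(\theta)~:=~\sum_{n\ge1}n^{-3}\sum_{J\in\Jc_n}\theta_J\,\varphi_J(t),\qquad t\in[0,T],~\theta\in\Theta.
\end{equation}
The series converges uniformly, so $u(\theta)$ is continuous, and $0\le u\le2$.

In this section we work on $\Omega:=\Theta\times\Omega^\circ$ with $\P:=\nu\otimes\P^\circ$, and $\Fc_t$ is the completion of $\sigma(\theta,\,W_s,\,s\le t)$. This filtration is right-continuous, and each of its martingales is the sum of its initial value and of an integral with respect to $W$. In particular, martingales are continuous and stopping times are predictable. We write $\E_\tau:=\E[\,\cdot\,|\Fc_\tau]$ and $\lambda:=dt\otimes d\P$.

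For $t\in\T$, let $G_t$ be the group of maps of $\Omega$ that apply a permutation to each of finitely many coordinates $\theta_J$ with $J\subset[0,t]$, and leave $W$ and the other coordinates unchanged. Such a map preserves $\P$, the filtration, and the restriction of $u$ to $[t,T]$.

\begin{Definition}\label{def:stable}
$\mathrm{(i)}$ Let $t\in\T$. A $t$-mixture of processes $(Y^l)_{l\ge1}$ is a process of the form
$$
Y_s=\sum_{l\ge1}\1_{A_l}\,(Y^l_s\circ g_l),\qquad s\ge t,
$$
where $(A_l)_{l\ge1}\subset\Fc_t$ is a partition of $\Omega$ and $(g_l)_{l\ge1}\subset G_t$.

\noindent $\mathrm{(ii)}$ A set $\Ac$ of processes indexed by $[0,T]$ is stable if, for each $t\in\T$, every $t$-mixture of elements of $\Ac$ coincides at all times $s\ge t$ with an element of $\Ac$. For processes indexed by $\pi_k$, we use the same definition with $s,t\in\pi_k$.
\end{Definition}

Stability asks that a mixture can be extended to the past. Nothing is required of the way in which the extension depends on the mixture.

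\subsubsection{A class of It\^o processes}

Set $\|Z\|^2_{\bmo}:=\sup_\tau\|\E_\tau\int_\tau^T|Z_s|^2ds\|_\infty$, where $\tau$ runs over stopping times. We shall use four classical facts.

\begin{itemize}
\item[(F1)] One has $\E[(\int_0^T|Z_s|^2ds)^k]\le k!\,\|Z\|_{\bmo}^{2k}$ for $k\ge1$. If $\beta$ is a row vector with $\|\beta\|_{\bmo}\le K$, the stochastic exponential $\Ec$ of $\int_0^\cdot\beta\,dW$ is a martingale, and $\E_\sigma[(\Ec_\tau/\Ec_\sigma)^p]\le C$ for all stopping times $\sigma\le\tau$, where $p>1$ and $C$ depend only on $K$. See \cite{Kazamaki}.
\item[(F2)] There is a constant $C$, depending at most on the dimension, such that $x\,\P[\int_0^T|Z_s|^2ds>x^2]\le C\,\E|\int_0^TZ_s\,dW_s|$ for all $Z\in L^2(\lambda)$ and $x>0$. This is Burkholder's weak type inequality \cite{Burkholder}.
\item[(F3)] If $(\xi_j)_{j\ge1}$ is a uniformly bounded sequence of $\Fc_t$-measurable random vectors, there are $\Fc_t$-measurable integers $\iota_j\ge j$ such that $\xi_{\iota_j}$ converges a.s. See \cite{KS}.
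\item[(F4)] Let $y$ be a bounded adapted process indexed by $\T\cap[t,T]$, such that the sums $\sum_i\E|\E_{s_i}[y_{s_{i+1}}-y_{s_i}]|$ are bounded over all finite increasing sequences $(s_i)$. Then, a.s., $y$ has one-sided limits everywhere. This is the regularization theorem for quasimartingales, see \cite{DM}.
\end{itemize}

From now on we fix an integer $N\ge1$ and constants $L>0$, $q\ge2$.

\begin{Definition}\label{def:K}
For $t\in\T$, we denote by $\Kc_t$ the set of $\R^N$-valued continuous adapted processes on $[t,T]$ of the form $dY_s=-a_s\,ds+Z_s\,dW_s$, such that
\begin{equation}\label{eq:K1}
|Y|\le L,\qquad \|Z\|_{\bmo}\le L,\qquad |a|\le L(1+|Z|^2),
\end{equation}
and such that, for all stopping times $t\le\sigma\le\tau\le T$ and all bounded $\Fc_\sigma$-measurable $c$,
\begin{equation}\label{eq:K2}
|Y_\sigma-c|^q~\le~L\,\E_\sigma\big[\,|Y_\tau-c|^q+\tau-\sigma\,\big].
\end{equation}
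\end{Definition}

The pair $(a,Z)$ is determined by $Y$, and carries the same superscripts as $Y$ below.

\subsection{The non-degeneracy theorem}

Let $H^\circ:[0,T]\to\R^{N\times d}$ be continuous and deterministic, let $V\in\R^{N\times d}$, and set
$$
H_t~:=~H^\circ_t+u_tV.
$$
Let $\Phi$ be a real polynomial of degree $r\ge1$ on $\R^{N\times d}$, whose homogeneous part of degree $r$ does not vanish at $V$. The time spent in the zero set of $\Phi$ is denoted by
$$
\Lambda_{[s,t]}(Y)~:=~\int_s^t\1_{\{\Phi(Z_v+H_v)=0\}}\,dv .
$$

\begin{Theorem}\label{thm:main}
Let $(\Ac_j)_{j\ge1}$ be a non-increasing sequence of non-empty stable subsets of $\Kc_0$. Then there exist $Y^j\in\Ac_j$, $j\ge1$, and $Y\in\Kc_0$ such that $Y^j\to Y$ u.c.p., $Z^j\to Z$ in $L^2(\lambda)$, and
\begin{equation}\label{eq:nondeg}
\Phi(Z+H)\neq0,\qquad\lambda\mbox{-a.e.}
\end{equation}
\end{Theorem}

We prove the theorem after three propositions. The first one resembles the comparison made in \cite{BLT}: if the value of $Y$ at the end of each short interval does not feel the perturbation inside this interval, then $Z$ cannot follow this perturbation.

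\begin{Proposition}\label{prop:energy}
There is a constant $C$ with the following property. Let $n\ge1$, $t\in\pi_n$ and $Y\in\Kc_0$. Assume that, for each $J=[s,s']\in\Jc_n$ contained in $[0,t]$, there is a bounded $\Fc_{s'}$-measurable $\eta_J$ which does not depend on the coordinate $\theta_J$ and satisfies $\E|Y_{s'}-\eta_J|\le2^{-n}$. Then
$$
\E\big[\Lambda_{[0,t]}(Y)\big]~\le~C/n.
$$
\end{Proposition}

\begin{proof}
The constants below do not depend on $n$, $t$ or $Y$. Since $\Lambda_{[0,t]}\le T$, we may assume that $n$ is large. We only consider times in $[0,t]$ and intervals $J\subset[0,t]$.

\vspace{0.5em}
\noindent $\mathrm{(i)}$ On $J=[s,s']$, define $\hat Z$ by $\eta_J=\E_s[\eta_J]+\int_J\hat Z\,dW$. Applying the representation theorem on the space from which $\theta_J$ is removed, we can take $\hat Z$ independent of $\theta_J$ on $J$. With $U_J:=Y_{s'}-\eta_J+\int_Ja_v\,dv$, we have
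$$
\int_J(Z-\hat Z)\,dW=U_J-\E_s[U_J]\qquad\mbox{and}\qquad\sum_J\E|U_J|\le1+L(T+L^2).
$$
By (F2), the event $\{\int_J|Z-\hat Z|^2dv>x^2\}$ has probability at most $C\,\E|U_J|/x$. Outside this event, the times of $J$ at which $|Z-\hat Z|>2^{-n/4}$ form a set of measure at most $2^{n/2}x^2$. We sum over $J$ and take $x=2^{-7n/8}$ to obtain
\begin{equation}\label{eq:close}
\lambda\big(|Z-\hat Z|>2^{-n/4}\big)~\le~C\,\frac{2^{-n}}{x}+2^{3n/2}x^2~\le~C\,2^{-n/8}.
\end{equation}

\noindent $\mathrm{(ii)}$ We discard the set in \eqref{eq:close}, the set $\{|Z|>n\}$, and the times $v\in J$ at which $\varphi_J(v)<1/n$. Their total $\lambda$-measure is at most $C/n$. At a remaining point, $\Phi(Z_v+H_v)=0$ implies that
\begin{equation}\label{eq:small}
|\Phi(\hat Z_v+H_v)|~\le~C\,n^{r-1}2^{-n/4}.
\end{equation}
Fix $v\in J$ with $\varphi_J(v)\ge1/n$. By \eqref{eq:u},
$$
\hat Z_v+H_v~=~B_v+n^{-3}\varphi_J(v)\,\theta_J\,V,
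$$
where $B_v$ does not depend on $\theta_J$. The polynomial $x\mapsto\Phi(B_v+xV)$ has degree $r$, and its leading coefficient is a fixed non-zero number. Hence \eqref{eq:small} forces $n^{-3}\varphi_J(v)\theta_J$ to lie within distance $\rho_n:=C(n^{r-1}2^{-n/4})^{1/r}$ of one of its $r$ complex roots. The $n$ possible values of $n^{-3}\varphi_J(v)\theta_J$ are at least $n^{-4}$ apart, and $n^{-4}>2\rho_n$ for $n$ large. So at most $r$ of them satisfy \eqref{eq:small}. Since $\theta_J$ is uniform and independent of $B_v$, the probability of \eqref{eq:small} is at most $r/n$. It remains to integrate in $v$.
\end{proof}

The second proposition shows that, in $\Kc_t$, convergence at dyadic times is enough to obtain convergence of the integrands.

\begin{Proposition}\label{prop:closed}
Let $t\in\T$.

\noindent $\mathrm{(i)}$ A $t$-mixture $Y=\sum_l\1_{A_l}(Y^l\circ g_l)$ of elements of $\Kc_t$ belongs to $\Kc_t$, and $\Lambda_{[t,T]}(Y)=\sum_l\1_{A_l}(\Lambda_{[t,T]}(Y^l)\circ g_l)$.

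\noindent $\mathrm{(ii)}$ Let $(Y^j)_{j\ge1}\subset\Kc_t$ converge in probability at each time of $\T\cap[t,T]$. Then there is $Y\in\Kc_t$ such that $Y^j\to Y$ u.c.p.\ and $Z^j\to Z$ in $L^2(\lambda)$. Moreover,
\begin{equation}\label{eq:usc}
\limsup_{j\to\infty}\E\big[\Lambda_{[t,T]}(Y^j)\big]~\le~\E\big[\Lambda_{[t,T]}(Y)\big].
\end{equation}
\end{Proposition}

\begin{proof}
The elements of $G_t$ preserve $\P$, $W$, the filtration, and $H$ on $[t,T]$, and the conditions of Definition \ref{def:K} can be checked separately on each $A_l\in\Fc_t$. This gives (i). For (ii), we may assume that $t<T$.

\vspace{0.5em}
1. Let $y_s$ be the limit of $Y^j_s$, for $s\in\T\cap[t,T]$. We first show that $y$ has a continuous extension. As $\E\int_t^T|a^j_s|ds\le L(T+L^2)$, (F4) applies to $y$. Define a c\`adl\`ag adapted process by $Y_s:=y_{s+}$ for $s<T$ and $Y_T:=y_T$. By \eqref{eq:K2},
\begin{equation}\label{eq:K2lim}
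\E|y_\sigma-c|^q~\le~L\,\E\big[|y_\tau-c|^q+\tau-\sigma\big]
\end{equation}
when $\sigma\le\tau$ take finitely many values in $\T\cap[t,T]$ and $c$ is bounded and $\Fc_\sigma$-measurable. Taking $\sigma=s$, $c=Y_s$ and $\tau\downarrow s$ shows that $y_s=Y_s$. By rounding stopping times upwards, \eqref{eq:K2lim} then extends to $Y$ and to all stopping times $t\le\sigma\le\tau\le T$.

Let $\tau$ be a stopping time with values in $(t,T]$, announced by $\sigma_n\ge t$. Since martingales are continuous, $c_n:=\E_{\sigma_n}[Y_\tau]\to Y_\tau$. Applying \eqref{eq:K2lim} to $(\sigma_n,\tau,c_n)$ and passing to the limit, we get $Y_{\tau-}=Y_\tau$. Hence $Y$ is continuous.

\vspace{0.5em}
2. Take $k$ such that $t\in\pi_k$, and set
$$
\Delta_{j,k}:=\Big(\max_{s\in\pi_k\cap[t,T]}|Y^j_s-Y_s|+\sup_{|s-s'|\le T2^{-k}}|Y_s-Y_{s'}|\Big)^q+T2^{-k}.
$$
We apply \eqref{eq:K2} to $Y^j$ with $\sigma=s$, $c=Y_s$, and $\tau$ the first point of $\pi_k\cap[s,T]$. This gives $|Y^j_s-Y_s|^q\le L\,\E_s[\Delta_{j,k}]$, simultaneously for all $s$ by continuity. Since $\lim_k\limsup_j\E[\Delta_{j,k}]=0$, Doob's maximal inequality shows that $Y^j\to Y$ u.c.p.

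\vspace{0.5em}
3. By It\^o's formula,
$$
\E\int_t^T|Z^j_s-Z^l_s|^2ds~\le~\E|Y^j_T-Y^l_T|^2+2\,\E\Big[\sup_{[t,T]}|Y^j-Y^l|\int_t^T(|a^j_s|+|a^l_s|)\,ds\Big].
$$
The last integral is bounded in $L^2$ by \eqref{eq:K1} and (F1). Hence $Z^j$ converges in $L^2(\lambda)$ to some $Z$. The sequence $(a^j)$ is then uniformly integrable, and a subsequence converges weakly in $L^1(\lambda)$ to some $a$. The dynamics of $Y^j$ and the bounds \eqref{eq:K1}--\eqref{eq:K2} pass to the limit, so $Y\in\Kc_t$. Finally, \eqref{eq:usc} follows from Fatou's lemma, because $\{\Phi=0\}$ is closed.
\end{proof}

The third proposition provides compactness on a finite grid. Let $E_k$ be the set of adapted families $y=(y_s)_{s\in\pi_k}$ of $\R^N$-valued random variables bounded by $L$, and let $p_k$ denote restriction to $\pi_k$. We set
$$
d_{k,t}(y,y'):=\max_{s\in\pi_k\cap[t,T]}\E|y_s-y'_s|,\qquad d_k:=d_{k,0}.
$$
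The space $(E_k,d_k)$ is complete and separable.

\begin{Proposition}\label{prop:grid}
Fix $k\ge0$. Let $(\Bc_j)_{j\ge1}$ be a non-increasing sequence of subsets of $\Kc_0$, or of $E_{k'}$ for some $k'\ge k$. Let $\Lambda$ assign a $[0,T]$-valued random variable to each element of $\Bc_1$. Call $(y^j)_{j\ge1}$ a null sequence if $y^j\in\Bc_j$ and $\E[\Lambda(y^j)]\to0$. Assume that a null sequence exists. Assume also that, for all $j\ge1$, $t\in\pi_k$, $\eta>0$ and every $t$-mixture $y=\sum_l\1_{A_l}(y^l\circ g_l)$ of elements of $\Bc_j$, there is $y'\in\Bc_j$ with
\begin{equation}\label{eq:approx}
d_{k,t}(y',y)\le\eta,\qquad\E[\Lambda(y')]\le\E\Big[\sum_l\1_{A_l}\big(\Lambda(y^l)\circ g_l\big)\Big]+\eta.
\end{equation}
Then the set $C\subset E_k$ of $d_k$-limits of null sequences is non-empty, closed and stable. In particular, taking $\Lambda=0$, the set $\cap_j\overline{p_k\Bc_j}$ has these three properties when each $\Bc_j$ is non-empty and stable.
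\end{Proposition}

\begin{proof}
A subsequence of a null sequence is null. Hence $C$ is the intersection over $j$ of the closures of $p_k\{y\in\Bc_j:\E[\Lambda(y)]\le1/j\}$, and is closed.

\vspace{0.5em}
\noindent $\mathrm{(i)}$ Let $t\in\pi_k$, and let $(y^j)$ be a null sequence that converges at each time of $\pi_k\cap(t,T]$. We claim that some null sequence has the same limits at these times and converges also at $t$.

After extraction, we can assume that these convergences, and that of $\Lambda(y^j)$ to $0$, hold a.s. By (F3), there are $\Fc_t$-measurable $\iota_j\ge j$ such that $y^{\iota_j}_t$ converges a.s. The process $\sum_{l\ge j}\1_{\{\iota_j=l\}}y^l$ is a $t$-mixture of elements of $\Bc_j$. It converges a.s.\ at each time of $\pi_k\cap[t,T]$, with unchanged limits after $t$, and $\sum_{l\ge j}\1_{\{\iota_j=l\}}\Lambda(y^l)\to0$ a.s. The claim follows from \eqref{eq:approx} with $\eta=1/j$. Applying it successively from $t=T$ down to $t=0$ shows that $C\neq\emptyset$.

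\vspace{0.5em}
\noindent $\mathrm{(ii)}$ Let $y=\sum_l\1_{A_l}(y^l\circ g_l)$ be a $t$-mixture of elements of $C$. For each $l$, let $(y^{l,j})_j$ be a null sequence with limit $y^l$. By dominated convergence in $l$, the mixtures $\sum_l\1_{A_l}(y^{l,j}\circ g_l)$ converge to $y$ for $d_{k,t}$, and $\E[\sum_l\1_{A_l}(\Lambda(y^{l,j})\circ g_l)]\to0$. Thus \eqref{eq:approx} provides a null sequence that converges to $y$ on $\pi_k\cap[t,T]$. Applying (i) at the earlier times of $\pi_k$, we obtain an element of $C$ that extends $y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
1. Call a \emph{tower} a sequence $(C_k)_{k\ge0}$ of non-empty closed stable sets $C_k\subset E_k$ such that $p_kC_{k+1}\subset C_k$. By Proposition \ref{prop:grid}, the sets $C^0_k:=\cap_j\overline{p_k\Ac_j}$ form a tower.

We order towers by inclusion, and view them as closed subsets of the disjoint union of the $E_k$, which is separable and metrizable. By Lindel\"of's property, the intersection of a totally ordered family of towers is also that of a non-increasing sequence taken from the family. It is therefore a tower, by Proposition \ref{prop:grid}. Zorn's lemma now gives a minimal tower $(C_k)_k$ contained in $(C^0_k)_k$. By Proposition \ref{prop:grid} again, $(\overline{p_kC_{k+1}})_k$ is a tower contained in $(C_k)_k$. Hence
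\begin{equation}\label{eq:dense}
C_k~=~\overline{p_kC_{k+1}},\qquad k\ge0.
\end{equation}

2. Set $\Lc:=\{Y\in\Kc_0:p_kY\in C_k\mbox{ for all }k\}$. By Proposition \ref{prop:closed}, $\Lc$ is complete for the metric $\sum_k2^{-k}d_k$. We claim that $p_k\Lc$ is dense in $C_k$.

Given $y^k\in C_k$ and $\eta>0$, use \eqref{eq:dense} to choose successively $y^{n+1}\in C_{n+1}$, $n\ge k$, with $d_n(y^{n+1},y^n)\le\eta2^{-n-1}$. For each $s\in\T$, the sequence $y^n_s$ has a limit $y_s$ in $L^1$. We have $d_k(y,y^k)\le\eta$ and, the sets $C_j$ being closed, $p_jy\in C_j$ for all $j$. Since $C_j\subset\overline{p_j\Ac_j}$, there are $Y^j\in\Ac_j$ with $d_j(Y^j,y)\le1/j$. By Proposition \ref{prop:closed}, $y$ is the restriction of an element of $\Kc_0$, which belongs to $\Lc$. This proves the claim, and in particular $\Lc\ne\emptyset$.

The last argument also shows that every $Y\in\Lc$ is a limit of processes $Y^j\in\Ac_j$ in the sense of the theorem. It remains to find $Y\in\Lc$ that satisfies \eqref{eq:nondeg}.

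\vspace{0.5em}
3. Let $t\in\T$ and let $Y$ be a $t$-mixture of elements of $\Lc$. We construct $Y^n\in\Lc$ such that
\begin{equation}\label{eq:freeze}
\E\big[\Lambda_{[0,t]}(Y^n)\big]\longrightarrow0\qquad\mbox{and}\qquad\E|Y^n_s-Y_s|\longrightarrow0\ \mbox{ for all }s\in\T\cap[t,T].
\end{equation}

a. Take $n\ge1$ with $t\in\pi_n$, and let $J_i=[t_{i-1},t_i]$, $1\le i\le b$, be the intervals of $\Jc_n$ contained in $[0,t]$, from left to right. Fix $c\in\{1,\dots,n\}^b$, and let $\psi_i:\Omega\to\Omega$ replace $\theta_{J_i}$ by $c_i$. On the event $\{\theta_{J_i}=l\}\in\Fc_0$, the map $\psi_i$ agrees with the element of $G_{t_i}$ that exchanges the values $l$ and $c_i$ of this coordinate. Thus $y\circ\psi_i$ is a $t_i$-mixture of copies of $y$, for every $y\in C_n$.

Since $C_n$ is stable, there is $y^{b+1}\in C_n$ equal to $Y$ on $\pi_n\cap[t,T]$, and we can choose $y^b,\dots,y^1\in C_n$ successively so that
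$$
y^i=y^{i+1}\circ\psi_i\quad\mbox{on }\pi_n\cap[t_i,T].
$$
Then $y^1_{t_i}=y^{i+1}_{t_i}\circ\psi_i\circ\dots\circ\psi_1$ does not depend on $\theta_{J_i}$. By Step 2, there is $Y^n\in\Lc$ with $d_n(Y^n,y^1)\le2^{-n}$. Proposition \ref{prop:energy}, with $\eta_{J_i}=y^1_{t_i}$, gives $\E[\Lambda_{[0,t]}(Y^n)]\le C/n$, whatever the choice of $c$.

\vspace{0.5em}
b. We now choose $c$. On $\pi_n\cap[t,T]$ we have $y^1=Y\circ\psi^c$, where $\psi^c:=\psi_b\circ\dots\circ\psi_1$. The average over $c$ of the images of $\P$ by $\psi^c$ is $\P$. Hence, if $\bar Y^n_s$ is the conditional expectation of $Y_s$ given $W$ and the coordinates of $\theta$ of levels less than $n$,
$$
n^{-b}\sum_c\E|Y_s\circ\psi^c-Y_s|~\le~2\,\E|Y_s-\bar Y^n_s|~\longrightarrow~0,\qquad\mbox{as }n\to\infty,
$$
for each $s\in[t,T]$, by martingale convergence. Let $(s_l)_l$ enumerate $\T\cap[t,T]$, and let $c$ minimize $\sum_l2^{-l}\E|Y_{s_l}\circ\psi^c-Y_{s_l}|$. The minimum is at most the average over $c$, so it tends to $0$ as $n\to\infty$. This proves \eqref{eq:freeze}.

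\vspace{0.5em}
4. We apply Proposition \ref{prop:grid} with $\Bc_j=\Lc$ for all $j$ and $\Lambda=\Lambda_{[0,T]}$. Step 3 with $t=T$ provides a null sequence. If $Y=\sum_l\1_{A_l}(\tilde Y^l\circ g_l)$ is a $t$-mixture of elements of $\Lc$, then \eqref{eq:freeze} and Proposition \ref{prop:closed} give
$$
\limsup_{n\to\infty}\E[\Lambda(Y^n)]~\le~\E\big[\Lambda_{[t,T]}(Y)\big]~\le~\E\Big[\sum_l\1_{A_l}\big(\Lambda(\tilde Y^l)\circ g_l\big)\Big],
$$
so that \eqref{eq:approx} holds. The sets of $d_k$-limits of null sequences, $k\ge0$, therefore form a tower. It is contained in $(C_k)_k$, and equal to it by minimality.

It follows that, for each $i\ge1$, the set $\{Y\in\Lc:\E[\Lambda(Y)]<1/i\}$ is dense in $\Lc$. It is open by \eqref{eq:usc}. By Baire's theorem, these sets have a common point $Y$, and $Y$ satisfies \eqref{eq:nondeg}.
\qed

\section{Application to Radner equilibria in incomplete markets}\label{sec:finance}

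\subsection{Formulation and generic existence}

\subsubsection{The economy}

The economy is defined on the Wiener space $(\Omega^\circ,\P^\circ)$. Let $\mathbb X$ be the space of random variables $\xi+\int_0^Th_t\,dW_t$, where $\xi$ is bounded and measurable and $h$ is a continuous deterministic row vector.

There is a riskless asset with price $1$, and there are $m$ stocks which pay the dividends $D\in\mathbb X^m$ at time $T$. Agent $i\in\{1,\dots,I\}$ has risk tolerance $\delta_i>0$, initial stock holdings $\bar\vt^i\in\R^m$, and receives $e^i\in\mathbb X$ at time $T$.

Given a continuous semimartingale $S$ with $S_T=D$, let $\Mc(S)$ be the set of probability measures $\Q\sim\P^\circ$, with a density in $L^p$ for some $p>1$, under which $S$ is a local martingale. Following \cite{KXZ}, a predictable $S$-integrable process $\vt$ is called admissible if $\int_0^\cdot\vt\cdot dS$ is a supermartingale under each $\Q\in\Mc(S)$. The corresponding terminal wealth of agent $i$ is
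$$
w^i(\vt)~:=~e^i+\bar\vt^i\cdot S_0+\int_0^T\vt_t\cdot dS_t .
$$

\begin{Definition}
A Radner equilibrium consists of a continuous semimartingale $S$ with $S_T=D$ and of admissible strategies $\vt^1,\dots,\vt^I$ such that:
\begin{enumerate}
\item $\Mc(S)\neq\emptyset$, and $S$ is a true martingale under each $\Q\in\Mc(S)$;
\item each $\vt^i$ maximizes $\E[-\exp(-w^i(\vt)/\delta_i)]$ over admissible strategies $\vt$;
\item $\sum_i\vt^i=\sum_i\bar\vt^i$.
\end{enumerate}
\end{Definition}

The last condition implies that $\sum_iw^i(\vt^i)=\sum_i(e^i+\bar\vt^i\cdot D)$, so the market for the consumption good clears as well.

Let $\mathbb I$ be the $m\times d$ matrix with ones on its main diagonal and zeros elsewhere. For $\eps>0$ and $\theta\in\Theta$, we set
$$
D^{\eps,\theta}~:=~D+\eps\int_0^Tu_t(\theta)\,\mathbb I\,dW_t~\in~\mathbb X^m,
$$
with $u$ as in \eqref{eq:u}. Here $\theta$ is a fixed parameter, known to the agents.

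\begin{Theorem}\label{thm:Radner}
Let $I,m,d\ge1$, let $D$ and $(\delta_i,\bar\vt^i,e^i)_{i\le I}$ be as above, and let $\eps>0$. For $\nu$-a.e.\ $\theta$, the economy with dividends $D^{\eps,\theta}$ has a Radner equilibrium in which the volatility matrix of $S$ has rank $m\wedge d$, $dt\otimes d\P^\circ$-a.e.
\end{Theorem}

\begin{Remark}
$\mathrm{(i)}$ Write $D=\xi+\int_0^Th\,dW$ and fix all the data except $h$. The theorem says that every translate of the set of $h\in C([0,T];\R^{m\times d})$ for which there is no equilibrium is negligible for one compactly supported probability measure, the law of $u\,\mathbb I$. This is the transversality property that defines ``almost every'' in infinite dimension in \cite{HSY}; see \cite{AZ} for its use in economics.

\noindent $\mathrm{(ii)}$ For $m<d$, these equilibria are dynamically incomplete and no stock is redundant. The statement on the rank cannot hold for all dividends, since constant dividends have constant prices. We do not know whether some equilibrium, possibly degenerate, exists for every $D\in\mathbb X^m$. In particular, the theorem does not contain that of \cite{ESX}, which needs no perturbation within its class of data.

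\noindent $\mathrm{(iii)}$ We make no claim on uniqueness. The proof uses that exponential preferences have no wealth effects, and does not cover general utility functions.
\end{Remark}

\subsubsection{Reduction to a system of backward SDEs}

Set $N:=I+m$ and $\alpha_i:=\delta_i/\sum_l\delta_l$. For $\Xi\in\R^{N\times d}$, we denote by $z^1,\dots,z^I$ its first $I$ rows and by $\zeta\in\R^{m\times d}$ its remaining block, and we set $\bar z:=\sum_i\alpha_iz^i$. Given a symmetric $d\times d$ matrix $P$, define $F(\Xi,P)=(F^1,\dots,F^I,F^S)\in\R^I\times\R^m$ by
$$
F^i:=\tfrac12(\bar z-z^i)P(\bar z-z^i)^\top-\tfrac12|z^i|^2,\qquad F^S:=-\zeta\bar z^\top .
$$
Let $\zeta^+$ be the Moore--Penrose inverse of $\zeta$, so that $\Pi(\zeta):=\zeta^+\zeta$ is the orthogonal projection on the row space of $\zeta$. The map $\Pi$ is discontinuous at each matrix whose rank is less than $m\wedge d$. We consider the following system for $X=(R^1,\dots,R^I,S)$:
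\begin{equation}\label{eq:BS}
dX_t=-F\big(\Xi_t,\Pi(\zeta_t)\big)\,dt+\Xi_t\,dW_t,\qquad R^i_T=\frac{e^i+\bar\vt^i\cdot D}{\delta_i},\quad S_T=D.
\end{equation}

\begin{Proposition}\label{prop:verif}
Assume that \eqref{eq:BS} has a solution with $\|\Xi\|_{\bmo}<\infty$. Then $S$ and the strategies $\vt^i:=\bar\vt^i+\delta_i\big((\bar z-z^i)\zeta^+\big)^\top$ form a Radner equilibrium.
\end{Proposition}

\begin{proof}
The market clears because $\sum_i\delta_i(\bar z-z^i)=0$. We have $dS=\zeta(dW+\bar z^\top dt)$ and $(\vt^i-\bar\vt^i)^\top\zeta=\delta_i\rho^i$, where $\rho^i:=(\bar z-z^i)\Pi(\zeta)$. Thus $\vt^i$ is $S$-integrable. By (F1), the quadratic variations of $S$ and of $\int_0^\cdot\vt^i\cdot dS$ have all their moments under $\P^\circ$. By H\"older's inequality, both processes are true martingales under each $\Q\in\Mc(S)$.

Set $k^i:=z^i+\rho^i$. Since $\rho^i\cdot(\bar z-z^i)=|\rho^i|^2$ and $F^i=\frac12|\rho^i|^2-\frac12|z^i|^2$, we have $\rho^i\cdot\bar z-F^i=\frac12|k^i|^2$. Therefore
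$$
\frac{w^i(\vt^i)}{\delta_i}~=~R^i_T+\int_0^T\rho^i_t\,(dW_t+\bar z_t^\top dt)~=~R^i_0+\int_0^Tk^i_t\,dW_t+\frac12\int_0^T|k^i_t|^2dt.
$$
By (F1), $\exp(R^i_0-w^i(\vt^i)/\delta_i)$ is the density of a probability measure $\Q^i$, and lies in $L^p$ for some $p>1$. Under $\Q^i$, the process $W+\int_0^\cdot(k^i)^\top dt$ is a Brownian motion. As $\zeta(k^i)^\top=\zeta\bar z^\top$, it follows that $\Q^i\in\Mc(S)$.

If $\vt$ is admissible, then $\E^{\Q^i}[w^i(\vt)-w^i(\vt^i)]\le0$, and Jensen's inequality gives
$$
\E\big[e^{-w^i(\vt)/\delta_i}\big]~=~e^{-R^i_0}\,\E^{\Q^i}\big[e^{-(w^i(\vt)-w^i(\vt^i))/\delta_i}\big]~\ge~e^{-R^i_0}~=~\E\big[e^{-w^i(\vt^i)/\delta_i}\big].\qedhere
$$
\end{proof}

\subsection{Verification of the conditions of Theorem \ref{thm:main}}

We return to the product space $\Omega$ of Section \ref{sec:general}, in order to treat all values of $\theta$ at once. With $D^{\eps,\theta}$ in place of $D$, the terminal condition in \eqref{eq:BS} takes the form
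$$
X_T=\xi+\int_0^TH_t\,dW_t,\qquad H_t=H^\circ_t+u_tV.
$$
Here $\xi$ is a bounded $\R^N$-valued function of $W$, and $H^\circ$ is continuous and deterministic. The first $I$ rows of $V$ are $\eps\delta_i^{-1}(\bar\vt^i)^\top\mathbb I$, and its last block is $\eps\mathbb I$. Let $r:=m\wedge d$, and let $\Phi(\Xi)$ be the determinant of the upper left $r\times r$ block of $\zeta$. This polynomial is homogeneous of degree $r$, and $\Phi(V)=\eps^r\ne0$.

For an integer $\kappa\ge1$, set $\chi(x):=(2-x)^+\wedge1$ and
$$
\Pi_\kappa(\zeta):=\zeta^\top(\zeta\zeta^\top+\kappa^{-1}\Id)^{-1}\zeta=(\zeta^\top\zeta+\kappa^{-1}\Id)^{-1}\zeta^\top\zeta,\qquad F_\kappa(\Xi):=\chi\big(|\Xi|/\kappa\big)\,F\big(\Xi,\Pi_\kappa(\zeta)\big).
$$
Then $0\le\Pi_\kappa\le\Id$, each $F_\kappa$ is bounded and Lipschitz, and $|F_\kappa(\Xi)|\le C|\Xi|^2$ uniformly in $\kappa$. Using the first expression of $\Pi_\kappa$ if $m\le d$ and the second one otherwise, we see that
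\begin{equation}\label{eq:conv}
F_\kappa(\Xi')\longrightarrow F\big(\Xi,\Pi(\zeta)\big)\quad\mbox{as }\kappa\to\infty\mbox{ and }\Xi'\to\Xi,\quad\mbox{whenever }\Phi(\Xi)\ne0.
\end{equation}
Let $\Ac_j$ be the set of bounded continuous adapted processes $Y$ such that
\begin{equation}\label{eq:reg}
dY_t=-F_{\kappa_t}(Z_t+H_t)\,dt+Z_t\,dW_t,\qquad Y_T=\xi,
\end{equation}
for some predictable $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s.\ and some predictable integer-valued process $\kappa\ge j$.

\vspace{0.5em}
\noindent{\bf Proof of Theorem \ref{thm:Radner}.}
The sets $\Ac_j$ are non-increasing. By Propositions \ref{prop:bounds} and \ref{prop:stable} below, they satisfy the other conditions of Theorem \ref{thm:main}. Let $Y^j\in\Ac_j$ and $Y$ be given by this theorem, and set $\Xi:=Z+H$. Then $\Phi(\Xi)\neq0$ $\lambda$-a.e., so $\zeta$ has rank $r$.

By \eqref{eq:conv}, the generators $F_{\kappa^j}(Z^j+H)$ converge to $F(\Xi,\Pi(\zeta))$ in $\lambda$-measure. They are uniformly integrable, because $Z^j$ converges in $L^2(\lambda)$, so they converge in $L^1(\lambda)$. Passing to the limit in \eqref{eq:reg}, we find that $X:=Y+\int_0^\cdot H\,dW$ solves \eqref{eq:BS} on $\Omega$, with dividends $D^{\eps,\theta}$.

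The variable $\theta$ is $\Fc_0$-measurable and independent of $W$. By Fubini's theorem, for $\nu$-a.e.\ $\theta$, the section of $(X,\Xi)$ at $\theta$ solves \eqref{eq:BS} on $\Omega^\circ$, its block $\zeta$ has rank $r$ a.e., and $\E_s\int_s^T|Z_v|^2dv\le L^2$ for all $s\in\T$. By continuity, this last bound extends to all stopping times. As $H$ is bounded, Proposition \ref{prop:verif} applies.
\qed

\begin{Proposition}\label{prop:bounds}
There exist $L>0$ and $q\ge2$ for which $\Ac_1\subset\Kc_0$.
\end{Proposition}

\begin{proof}
Let $Y\in\Ac_1$, with components $Y^1,\dots,Y^I\in\R$ and $Y^S\in\R^m$. Set $X=(R,S):=Y+\int_0^\cdot H\,dW$, $\Xi:=Z+H$ and $a:=F_\kappa(\Xi)$. The constants $C$ below do not depend on $Y$ or $\kappa$.

We have $|a|\le C(1+|Z|^2)$. Since $0\le\Pi_\kappa\le\Id$ and $\sum_i\alpha_i|z^i-\bar z|^2\le\sum_i\alpha_i|z^i|^2$, we also have, with $\chi_t:=\chi(|\Xi_t|/\kappa_t)\in[0,1]$,
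\begin{equation}\label{eq:signs}
a^i\ge-\tfrac12|z^i|^2,\qquad\sum_i\alpha_ia^i\le0,\qquad a^S=-\chi\,\zeta\bar z^\top .
\end{equation}
As $Y$ and $H$ are bounded, $\sup_t|X_t|$ has all exponential moments. This is why the local sub- and supermartingales in Steps 1 and 3 are true ones.

\vspace{0.5em}
1. By \eqref{eq:signs}, $e^{-R^i}$ and $\sum_i\alpha_iY^i$ are submartingales. Hence
$$
e^{-Y^i_t}\le\E_t\Big[\exp\Big(-\xi^i-\int_t^TH^i\,dW\Big)\Big]\le C\qquad\mbox{and}\qquad\sum_i\alpha_iY^i_t\le C.
$$
Together, these bounds give $|Y^i|\le C$ for $i\le I$.

\vspace{0.5em}
2. The drift of $e^{-2Y^i}$ is
$$
e^{-2Y^i}\big(2a^i+2|z^i-H^i|^2\big)~\ge~e^{-2Y^i}\big(\tfrac12|z^i|^2-C\big).
$$
By Step 1 and localization, $\|z^i\|_{\bmo}\le C$ for $i\le I$.

\vspace{0.5em}
3. For a row vector $\beta$ with $\|\beta\|_{\bmo}<\infty$, let $\Q^\beta$ have as density the stochastic exponential of $-\int_0^\cdot\beta\,dW$. By \eqref{eq:signs}:
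\begin{itemize}
\item $R^i$ is a supermartingale under $\Q^\beta$ for $\beta=z^i/2$;
\item $-\sum_i\alpha_iR^i$ is a supermartingale under $\Q^\beta$ for $\beta=0$;
\item each coordinate of $S$ and of $-S$ is a martingale under $\Q^\beta$ for $\beta=\chi\bar z$.
\end{itemize}
Let $\ell(X)$ be any of these linear forms in $X$. By Step 2 and (F1), the corresponding densities satisfy a reverse H\"older inequality with an exponent $p>1$ and a constant that do not depend on $Y$. Fix $q\ge2$ with $1/p+1/q\le1$. For $\sigma\le\tau$ and $c$ as in \eqref{eq:K2}, the inequalities of H\"older and of Burkholder--Davis--Gundy give
$$
\ell(Y_\sigma-c)~\ge~\E^{\Q^\beta}_\sigma\Big[\ell\Big(Y_\tau-c+\int_\sigma^\tau H\,dW\Big)\Big]~\ge~-C\,\Big(\E_\sigma\big[|Y_\tau-c|^q+\tau-\sigma\big]\Big)^{1/q}.
$$
If $x\ge0$ and $y\in\R^N$ satisfy $\ell(y)\ge-x$ for all these forms, then $|y|\le Cx$. This proves \eqref{eq:K2}. Taking $c=0$ and $\tau=T$, we also obtain $|Y|\le C$.

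\vspace{0.5em}
4. Finally, if $H^S$ is the last block of $H$, the drift of $|Y^S|^2$ is
$$
|\zeta-H^S|^2-2Y^S\cdot a^S~\ge~\tfrac14|\zeta|^2-C(1+|\bar z|^2).
$$
By Steps 2 and 3 and localization, $\|\zeta\|_{\bmo}\le C$. This completes the proof of \eqref{eq:K1}.
\end{proof}

\begin{Proposition}\label{prop:stable}
Each $\Ac_j$ is non-empty and stable.
\end{Proposition}

\begin{proof}
Let $t\in\T$ and let $\eta$ be bounded and $\Fc_t$-measurable. The generator $z\mapsto F_j(z+H_s)$ is bounded and uniformly Lipschitz. By \cite{PP}, whose proof only needs the martingale representation property, the corresponding backward SDE on $[0,t]$ with terminal value $\eta$ has a square integrable solution. This solution is bounded, since $\eta$ and the generator are. Taking $t=T$ and $\eta=\xi$ shows that $\Ac_j\ne\emptyset$.

Now let $Y$ be a $t$-mixture of elements of $\Ac_j$. It is bounded, by Proposition \ref{prop:bounds}. The elements of $G_t$ preserve $W$, $\xi$, and $H$ on $[t,T]$. Hence $Y$ solves \eqref{eq:reg} on $[t,T]$, with $(Z,\kappa)$ given by the same mixture, and $\kappa\ge j$. We extend $Y$ to $[0,t]$ as above, with $\eta=Y_t$ and $\kappa=j$. The resulting process belongs to $\Ac_j$.
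\end{proof}

\end{document}
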